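\documentclass{amsart}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{claim}{Claim}
\newtheorem{theoremm}{Theorem}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\TV}{\operatorname{TV}}

\title[Splitting necklaces in polynomial time]{A necklace with $n$ colors can be split with $4n^2$ cuts in polynomial time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Two thieves can share a necklace with beads of $n$ colors fairly using $n$ cuts, but finding these cuts is PPA-complete. The best known polynomial-time algorithm, due to Alon and Graur, uses $O(n\log m)$ cuts when each color has $O(m)$ beads. We show that the dependence on $m$ can be removed: a fair splitting with $4n^2$ cuts can be found in polynomial time, however long the necklace is. For arbitrary prescribed shares, the algorithm is within $O(n^2)$ cuts of the optimum, and a linear program determines the optimum up to $4n$. For a random necklace, we give a polynomial-time algorithm that uses $O(n+\log\log m)$ cuts in expectation.
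\end{abstract}

\maketitle

\section{Introduction}

A \emph{necklace} is a row of $N$ beads, each having one of $n$ colors. Suppose that every color occurs an even number of times. Goldberg and West \cite{GW85} showed that $n$ cuts suffice to divide the necklace between two thieves so that each receives half of every color. Alon and West \cite{AW86} derived this from the Borsuk--Ulam theorem, and Alon \cite{Al87} showed that $(k-1)n$ cuts suffice for $k$ thieves.

These proofs give no efficient way to find the cuts. Filos-Ratsikas and Goldberg \cite{FG19} showed that finding a fair splitting with $n$ cuts is PPA-complete. The continuous version, \emph{consensus halving}, remains PPA-hard with $n+n^{1-\delta}$ cuts for every fixed $\delta>0$ \cite{FHSZ20}. This leaves the problem of how many cuts a polynomial-time algorithm needs. The best previous answer is the following; see \cite{AA26} for a recent account of related work.

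\begin{theorem}[Alon, Graur \cite{AG21}]\label{AG}
If every color has at most $2m$ beads, where $m\ge2$, then a fair splitting with $O(n\log m)$ cuts can be found in polynomial time.
\end{theorem}

The number of cuts in Theorem \ref{AG} grows with the length of the necklace, unlike the number in the existence theorem. We remove this dependence. In fact we allow the first thief to demand any number $b_c$ of the beads of each color $c$. Let $\kappa(b)$ be the least number of cuts with which this demand can be met exactly. Computing $\kappa(b)$ is the \emph{paint shop problem} with two paints \cite{EHO04}, which is APX-hard \cite{BEH06}. We call $b$ \emph{proportional} if it asks for the same fraction of every color.

\begin{theorem}\label{main}
There is a deterministic algorithm, running in time polynomial in $n$ and $N$, that meets any demand $b$ with at most $\kappa(b)+4n^2+2n$ cuts. If $b$ is proportional, it uses at most $4n^2$ cuts.
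\end{theorem}

The algorithm of Alon and Graur keeps $n$ undecided intervals, and spends $O(n)$ cuts each time it halves their lengths. We prove a topological lemma which lets us shorten these intervals by an arbitrary factor for the same price. The lemma also shows that a linear program determines $\kappa(b)$ up to an additive error of $4n$, and this error has the right order (Corollary \ref{gap}).

Theorem \ref{main} improves on Theorem \ref{AG} only when $m$ is at least exponential in $n$. For typical necklaces we can do better over a much larger range.

\begin{theorem}\label{random}
There is a randomized polynomial-time algorithm that always outputs a fair splitting, and that uses $O(n+\log\log 4m)$ cuts in expectation on a uniformly random necklace with $2m$ beads of each of $n$ colors.
\end{theorem}

This is $O(n)$ unless $m$ is more than doubly exponential in $n$. For comparison, Alon, Elboim, Pach and Tardos \cite{AEPT} showed that, with high probability, a random necklace needs at least $(n+1)/2$ cuts when $n$ is fixed and $m\to\infty$, and at least $(0.22-o(1))n$ cuts when $m=1$ and $n\to\infty$.

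We do not obtain a linear bound in the worst case, so the following remains open.

\begin{question}
Can every necklace with $n$ colors be split fairly with $O(n)$ cuts in polynomial time?
\end{question}

Section \ref{dab} contains the definitions and the topological result that we use. Section \ref{naml} proves the main lemma. Theorem \ref{main} is proved in section \ref{mt}, and Theorem \ref{random} in section \ref{rn}.

\section{Definitions and background}\label{dab}

We identify the necklace with the interval $[0,N]$, the $t$-th bead being $(t-1,t)$. Let $v:[0,N]\to\R^n$ be the step function that equals the $c$-th standard basis vector on the beads of color $c$. We ignore the values of step functions at finitely many points, and count their jumps only in the open interval $(0,N)$.

\begin{definition}
A \emph{fractional share} is a step function $x:[0,N]\to[0,1]$. Its \emph{value} is
$$\mu(x)=\int_0^N x(t)v(t)\,dt\in\R^n.$$
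A \emph{share} is a fractional share with values in $\{0,1\}$, and its jumps are called \emph{cuts}. A \emph{demand} is a vector $b\in\Z^n$ with $0\le b\le\mu(1)$ coordinatewise. A share \emph{meets} $b$ if it is constant on every bead and has value $b$.
\end{definition}

\begin{definition}
For a fractional share that takes the value $x_t$ on the $t$-th bead, let $\TV(x)=\sum_{t=1}^{N-1}|x_{t+1}-x_t|$. For a demand $b$, we put
$$\lambda(b)=\min\{\TV(x)\mid x\in[0,1]^N,\ \mu(x)=b\}.$$
\end{definition}

Thus $\lambda(b)$ is the value of a linear program, and $\lambda(b)\le\kappa(b)$.

\begin{example}\label{ex}
Suppose that the beads of each color are consecutive, and let $b=\mu(1)/2$. The constant function $1/2$ shows that $\lambda(b)=0$. Every color has to be cut, so $\kappa(b)\ge n$.
\end{example}

The only topology we need is the following consequence of the Borsuk--Ulam theorem.

\begin{theorem}[Hobby, Rice \cite{HR65}]\label{HR}
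For every integrable $f:[0,N]\to\R^n$, there is a step function $\sigma:[0,N]\to\{-1,1\}$ with at most $n$ jumps such that $\int\sigma f=0$.
\end{theorem}

\section{Notation and main lemma}\label{naml}

A finite set $J\subset(0,N)$ divides $[0,N]$ into intervals, which we call the \emph{pieces} of $J$. If a fractional share $x$ is constant on each of them, we call a piece \emph{decided} when $x$ is $0$ or $1$ there, and \emph{undecided} otherwise.

For constant $x$, the next lemma is essentially due to Stromquist and Woodall \cite{SW85}, and we use their device of keeping the simpler of two complementary halves. We combine it with digit-by-digit rounding, as in the work of Lov\'asz, Spencer and Vesztergombi on linear discrepancy \cite{LSV86}. The resulting bound does not depend on how many different values $x$ takes.

\begin{lemma}\label{main lemma}
Let $u:[0,N]\to\R^n$ be a step function, and let $x$ be a fractional share that is constant on the pieces of $J$. Then there is a share $y$ such that:
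\begin{itemize}
\item[(a)] $\int yu=\int xu$.
\item[(b)] $y=x$ on every decided piece.
\item[(c)] $y$ has at most $2n$ cuts outside $J$.
\end{itemize}
\end{lemma}

\begin{proof}
First suppose that all values of $x$ are multiples of $2^{-h}$. We use induction on $h$, taking $y=x$ when $h=0$.

For $h\ge1$, let $z$ be the indicator function of $\{x\ge1/2\}$, and let $x'=2x-z$. Both are constant on the pieces of $J$ and agree with $x$ on its decided pieces. The values of $x'$ are multiples of $2^{-(h-1)}$ in $[0,1]$, so the induction hypothesis gives a share $y'$ for $x'$. Apply Theorem \ref{HR} to $f=(y'-z)u$, and set
$$y^{\pm}=\frac{y'+z}{2}\pm\sigma\,\frac{y'-z}{2}.$$
Where $\sigma=1$ we have $(y^+,y^-)=(y',z)$, and where $\sigma=-1$ we have $(y^+,y^-)=(z,y')$. So $y^+$ and $y^-$ are shares satisfying (b). They also satisfy (a), because
$$\int y^\pm u=\frac12\int(y'+z)u=\frac12\int(x'+z)u=\int xu.$$

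We now count cuts outside $J$, where $z$ has none. A point at which $\sigma$ does not jump is a cut of at most one of $y^+$ and $y^-$, and only if it is a cut of $y'$. A jump of $\sigma$ may be a cut of both. Hence $y^+$ and $y^-$ have at most $2n+2n$ cuts outside $J$ in total, and one of them satisfies (c).

For general $x$, approximate its values on the undecided pieces by dyadic rationals. Each of the resulting shares is described by an ordered list of $|J|+2n$ points of $[0,N]$, which includes $J$ and may have repetitions, together with a value in $\{0,1\}$ for each gap. Along a subsequence these values stay fixed and the points converge. The limiting share satisfies (a), (b) and (c).
\end{proof}

To apply the lemma to an arbitrary demand, we need a fractional share with few jumps.

\begin{lemma}\label{start}
Given a demand $b$, we can find in polynomial time a set $J\subset\{1,\dots,N-1\}$ with $|J|\le\lambda(b)+2n$, and a fractional share of value $b$ that is constant on the pieces of $J$ and has at most $n$ undecided pieces.
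\end{lemma}

\begin{proof}
Find an optimal solution $x^*$ of the program defining $\lambda(b)$, and choose signs $\delta_t$ with $\delta_t(x^*_{t+1}-x^*_t)\ge0$. The function $\TV$ is linear on the polytope
$$P=\{x\in[0,1]^N\mid\mu(x)=b,\ \delta_t(x_{t+1}-x_t)\ge0\text{ for all }t\},$$
so we can find a vertex $x$ of $P$ with $\TV(x)=\lambda(b)$. Let $J$ be its set of jumps.

If there were more than $n$ undecided pieces, there would be a nonzero function $q$, constant on each of them and zero elsewhere, with $\int qv=0$. Then $x\pm\epsilon q\in P$ for small $\epsilon$, which is impossible at a vertex. So there are at most $n$ undecided pieces, and at most $2n$ jumps are adjacent to them. Every other jump contributes $1$ to $\TV(x)$.
\end{proof}

\begin{corollary}\label{gap}
For every demand $b$, we have $\lambda(b)\le\kappa(b)\le\lambda(b)+4n$.
\end{corollary}

\begin{proof}
Lemmas \ref{start} and \ref{main lemma} give a share $y$ of value $b$ with at most $\lambda(b)+4n$ cuts, some of which may lie inside beads. For each color, the integrals of $y$ over the cut beads of that color add up to an integer. Give that many of these beads to the first thief, and the others to the second. The new share meets $b$. On each bead it takes a value that $y$ takes on part of that bead, so it has no more cuts than $y$.
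\end{proof}

\begin{remark}
By Example \ref{ex}, the term $4n$ cannot be replaced by anything smaller than $n$.
\end{remark}

\section{Proof of the main Theorem}\label{mt}

We recall the statement. The proof has a parameter $g$, the number of rounds, which we set equal to $n$ at the end.

\setcounter{theoremm}{1}
\begin{theoremm}
There is a deterministic algorithm, running in time polynomial in $n$ and $N$, that meets any demand $b$ with at most $\kappa(b)+4n^2+2n$ cuts. If $b$ is proportional, it uses at most $4n^2$ cuts.
\end{theoremm}

\begin{proof}
An \emph{$\ell$-state} is a pair $(J,x)$, where $J\subset\{1,\dots,N-1\}$ and $x$ is a fractional share of value $b$ that is constant on the pieces of $J$, such that there are at most $n$ undecided pieces and each has at most $\ell$ beads. Lemma \ref{start} gives an $N$-state with $|J|\le\kappa(b)+2n$. If $b$ is proportional, we start instead from $J=\emptyset$ and a constant function.

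Let $(J,x)$ be an $\ell$-state, and let $R\ge2$ be an integer. Divide each undecided piece into at most $R$ intervals, each made of at most $\lceil\ell/R\rceil$ whole beads. We call these intervals \emph{cells}. Suppose that we mark at most $2n$ cells. Removing the marked cells from the undecided pieces leaves at most $3n$ intervals, each inside a single piece, and we call these \emph{stretches}.

A \emph{pattern} is a choice of at most $2n$ marked cells, together with a value in $\{0,1\}$ for each stretch. A \emph{solution} of the pattern is a fractional share of value $b$ that agrees with $x$ on the decided pieces, has the chosen values on the stretches, and is constant on each marked cell.

\begin{claim}
There are at most $(4R)^{2n}$ patterns, and at least one of them has a solution.
\end{claim}

\begin{proof}
There are at most $nR$ cells, so the number of patterns is at most
$$2^{3n}\sum_{i\le2n}\binom{nR}{i}\le2^{3n}\left(\frac{eR}{2}\right)^{2n}\le(4R)^{2n}.$$

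Let $u$ be obtained from $v$ by averaging it over each cell. Since $x$ is constant on the cells, $\int xu=b$. Let $y$ be the share given by Lemma \ref{main lemma} for $u$, $x$ and $J$. It has at most $2n$ cuts outside $J$, all inside undecided pieces. For each of them, mark a cell whose closure contains it. Then $y$ is constant on every stretch, and this defines a pattern.

Let $x'$ be obtained from $y$ by averaging it over each cell. For every cell $I$,
$$\int_I x'v=\frac1{|I|}\int_Iy\int_Iv=\int_Iyu.$$
Outside the cells, $x'=y$ and $u=v$. Thus $\mu(x')=\int yu=b$, and $x'$ is a solution of the pattern.
\end{proof}

The solutions of a pattern form a polytope. Its variables are the values in $[0,1]$ on the marked cells, subject to $n$ linear equations. A \emph{round} consists of going through the patterns until this polytope is nonempty, and computing a vertex $x'$ of it. At most $n$ coordinates of a vertex lie strictly between $0$ and $1$. So if $J'$ consists of $J$ and the endpoints in $(0,N)$ of the marked cells, then
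\begin{equation}\label{round}
(J',x')\text{ is a }\lceil\ell/R\rceil\text{-state, and }|J'|\le|J|+4n.
\end{equation}
All coefficients in these linear programs are integers of absolute value at most $N$, so the sizes of the numbers do not grow from round to round.

\begin{claim}
For every integer $g\ge1$, we can pass from an $N$-state to a $1$-state with at most $g$ rounds, each solving at most $N^{8n/g}$ linear programs.
\end{claim}

\begin{proof}
If $N\le2^g$, take $R=2$. There are then at most $2n$ cells. We mark all of them, and $x$ itself is a solution, so one linear program per round is enough. This case is essentially the algorithm of \cite{AG21}.

If $N>2^g$, take $R=\lceil N^{1/g}\rceil$. Since $N^{1/g}>2$, we have $4R\le8N^{1/g}\le N^{4/g}$, so there are at most $N^{8n/g}$ patterns.

In both cases $R^g\ge N$, so by \eqref{round} we reach a $1$-state after $g$ rounds.
\end{proof}

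In a $1$-state, every undecided piece is a single bead. For each color, the values on the undecided beads of that color add up to an integer, so we can round them to $0$ and $1$ without changing their sum. The result meets $b$, and all its cuts lie in the final set $J$. By \eqref{round}, this set has at most $4ng$ more points than the initial one. Taking $g=n$ proves the theorem.
\end{proof}

\begin{remark}
Other choices of $g$ trade time for cuts. For $1\le g\le n$, a fair splitting with $4gn$ cuts can be found in time $N^{O(n/g)}$.
\end{remark}

The theorem extends to more thieves and to consensus halving.

\begin{corollary}
The following can be found in polynomial time.
\begin{enumerate}
\item A fair splitting among $k$ thieves with at most $4(k-1)n^2$ cuts, when the number of beads of each color is divisible by $k$.
\item A partition of an interval into two sets, with at most $4n^2+n$ cuts, that exactly bisects $n$ given measures whose densities are step functions with rational values and breakpoints.
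\end{enumerate}
\end{corollary}

\begin{proof}
For (1), meet the proportional demand of one thief, join the remaining pieces into a shorter necklace, and repeat.

For (2), treat the intervals between consecutive breakpoints as beads, and let $v$ on a bead be the vector of its $n$ measures. Start from the constant function $1/2$. Lemma \ref{main lemma} and both claims hold for this $v$, and the linear programs still have coefficients of polynomial size. In the final $1$-state, realize the value on each undecided bead by one cut inside it.
\end{proof}

\section{Random necklaces}\label{rn}

On a random necklace, the same cuts can be used at every scale. We move them in smaller and smaller steps, and choose the direction of each step so as to cancel the current error. This is an online balancing problem with random vectors, of the kind studied by Bansal and Spencer \cite{BS20}. In this section $|\cdot|$ is the Euclidean norm, and all implicit constants are absolute.

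\begin{proof}[Proof of Theorem \ref{random}]
Place the beads, in their given order, at $2mn$ sorted independent uniform points of $[0,1]$. Equivalently, each color has $2m$ beads at independent uniform positions. We name the thieves $+1$ and $-1$, and put
$$\eta=\frac1{200},\qquad\gamma=\frac{\eta}{100},\qquad s_j=2m\cdot3^{-j}.$$
Let $L\ge0$ be least with $s_L\le2$, and let $K=\lceil C(n+\log(L+1))\rceil$ for a large constant $C$.

\medskip\noindent\emph{The windows.}
Divide $[0,1]$ into $2K$ equal blocks. Each block contains an interval, its \emph{window}, which is initially the whole block. In the $i$-th block, the part to the left of the window belongs to thief $(-1)^i$, and the part to the right belongs to thief $(-1)^{i+1}$. The windows are unassigned. To \emph{push} a window with sign $\delta$ is to give thief $\delta$ its middle third, together with the outer third on that thief's side. The remaining third is the new window.

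The algorithm has levels $j=0,\dots,L-1$, each with $K$ steps. In step $i$, it inspects the beads in the middle thirds of windows $2i-1$ and $2i$, and chooses a sign $\epsilon$. It pushes the first window with $\epsilon$ and the second with $-\epsilon$, and then inspects the two outer thirds it has just assigned.

At any time, let $d_c$ be the number of beads of color $c$ held by thief $+1$ minus the number held by thief $-1$, and let $r_c$ be the number of beads of color $c$ in the windows. Given everything inspected in earlier steps, the beads in the windows are independent and uniform on the union of the windows. During level $j$ this union has a deterministic length between $3^{-j-1}$ and $3^{-j}$. So in a given step, each such bead lies in a specified third of one of the two windows with probability $p$, where
$$\frac1{6K}\le p\le\frac1{2K}\qquad\text{and}\qquad p\le\frac16.$$
Both choices of $\epsilon$ assign the two middle thirds and two uninspected outer thirds. Hence the step assigns the beads independently with probability $4p$, whichever rule is used for $\epsilon$. In particular, at the start of level $j$ the count $r_c$ is binomial with mean $s_j$.

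\medskip\noindent\emph{The tests.}
Every color is \emph{alive} at first, and remains so until it fails one of the following tests.
\begin{itemize}
\item[(i)] At the start of level $j$: $|d_c|\le\eta s_j$ and $r_c\le2s_j$. We also apply this test after the last level, with $j=L$.
\item[(ii)] Before each step of level $j$: $r_c\ge s_j/6$.
\end{itemize}
After test (i), let $f_c=d_c$ for the colors that are alive, and $f_c=0$ for the others. The vector $f$ stays fixed during the level. If $|f|^2>\eta^2Ks_j$, we \emph{abort} and use the algorithm of Theorem \ref{main} instead. At level $0$, all colors pass test (i) and $f=0$.

Fix a level $j<L$ at whose start we have not aborted, and write $s=s_j$. In the next claim, expectations are conditional on the earlier steps, and $X$ is the change of $d$ in the current step.

\begin{claim}
The sign $\epsilon$ can be chosen so that $\E X_c=-f_c/K$ for every color $c$ that is alive.
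\end{claim}

\begin{proof}
Let $w_c$ be the number of beads of color $c$ in the first middle third minus the number in the second. For $a\in[-1,1]^n$, independence gives
$$\Phi(a):=\E\cos\langle a,w\rangle=\prod_c\bigl(1-2p(1-\cos a_c)\bigr)^{r_c}.$$
Differentiating in $a_c$, we get
$$\E\bigl[w_c\sin\langle a,w\rangle\bigr]=\Phi(a)G_c(a_c),\qquad G_c(t)=\frac{2pr_c\sin t}{1-2p(1-\cos t)}.$$
If $c$ is alive, then $s/(36K)\le pr_c\le s/K$. So $G_c$ is odd, continuous and increasing on $[-1,1]$, with $|G_c(t)|\ge s|t|/(36K)$. Since $|f_c|\le\eta s$, there is an $a_c$ with
$$G_c(a_c)=\frac{2f_c}{K},\qquad|a_c|\le\frac{72|f_c|}{s}\le1.$$
Put $a_c=0$ for the other colors. Then
$$\Phi(a)\ge1-\tfrac12\E\langle a,w\rangle^2=1-\sum_cpr_ca_c^2\ge1-\frac{72^2|f|^2}{Ks}\ge1-72^2\eta^2\ge\frac12.$$
We may therefore choose $\epsilon\in\{-1,1\}$ at random with
$$\E[\epsilon\mid w]=-\frac{\sin\langle a,w\rangle}{2\Phi(a)}.$$
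The two assigned outer thirds have equal lengths and go to different thieves, so their contribution to $X$ has mean zero given $w$ and $\epsilon$. Thus $\E X_c=\E[\epsilon w_c]=-G_c(a_c)/2=-f_c/K$.
\end{proof}

We use this rule in every step. Let $M_c$ be the sum of $X_c+f_c/K$ over those steps of level $j$ in which $c$ is alive. If $c$ is alive in all $K$ steps, then $M_c$ is the value of $d_c$ at the end of the level.

\begin{claim}
If $\|\theta\|_\infty\le1$ and $|\theta|^2\le K/(4s)$, then, given the earlier levels,
\begin{equation}\label{mgf}
\E\exp\langle\theta,M\rangle\le\exp(16s|\theta|^2).
\end{equation}
\end{claim}

\begin{proof}
Consider one step, and condition on the earlier ones. Let $Y=\sum_c\theta_cX_c$, where $c$ runs over the colors that are alive. Let $Y^+$ and $Y^-$ be the values that $Y$ would take for $\epsilon=1$ and $\epsilon=-1$. In each of them, the unassigned beads of such a color $c$ contribute independently, each giving $\theta_c$ with probability $2p$ and $-\theta_c$ with probability $2p$. Using $\cosh t-1\le t^2$ for $|t|\le1$, we get $\E Y^\pm=0$ and
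$$\E e^{Y^\pm}=\prod_{c\text{ alive}}\bigl(1+4p(\cosh\theta_c-1)\bigr)^{r_c}\le\exp\Bigl(\frac{4s|\theta|^2}{K}\Bigr)\le1+\frac{8s|\theta|^2}{K}.$$
The function $\psi(t)=e^t-1-t$ is nonnegative, and $Y$ is either $Y^+$ or $Y^-$. Hence
$$\E\psi(Y)\le\E\psi(Y^+)+\E\psi(Y^-)\le\frac{16s|\theta|^2}{K}.$$
It follows that
$$\E e^{Y-\E Y}=e^{-\E Y}\bigl(1+\E Y+\E\psi(Y)\bigr)\le\exp\Bigl(\frac{16s|\theta|^2}{K}\Bigr).$$
By the previous claim, $\langle\theta,M\rangle$ is the sum of the $K$ variables $Y-\E Y$. Conditioning on the steps one after another gives \eqref{mgf}.
\end{proof}

\begin{claim}
For $C$ large enough, the algorithm aborts with probability at most $e^{-n}$.
\end{claim}

\begin{proof}
Consider the symmetric convex body
$$\Theta=\{\theta\in\R^n\mid\|\theta\|_\infty\le1,\ |\theta|\le\gamma\sqrt{K/s}\}.$$
A maximal $1/2$-separated subset $\mathcal N$ of $\Theta$, in the norm with unit ball $\Theta$, satisfies $\Theta\subset\mathcal N+\frac12\Theta$. Comparing volumes shows that it has at most $5^n$ points.

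Suppose that we abort at the start of level $j+1$. Let $M'$ be the restriction of $M$ to the colors that are then alive. We have $\|M'\|_\infty\le\eta s/3$ and $|M'|^2>\eta^2Ks/3$. So $\theta=\gamma\sqrt{K/s}\,M'/|M'|$ satisfies $\|\theta\|_\infty\le\gamma$ and lies in $\Theta$, and $\langle\theta,M\rangle>\gamma\eta K/2$. Since $\Theta\subset\mathcal N+\frac12\Theta$, some $\theta'\in\mathcal N$ has $\langle\theta',M\rangle>\gamma\eta K/4$.

By \eqref{mgf} and Markov's inequality, this has probability at most
$$5^n\exp(16\gamma^2K-\gamma\eta K/4)=5^n\exp(-9\gamma^2K).$$
Summing over the $L$ levels proves the claim.
\end{proof}

\noindent\emph{The final correction.}
If we have not aborted, give each remaining window to the thief on its left. This division has at most $2K$ cuts. Let $d^*$ be its error vector. Each $d^*_c$ is even, and we make the division fair by transferring $|d^*_c|/2$ single beads of color $c$. This costs at most $|d_c^*|$ further cuts.

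Fix a color $c$, and let $j\le L$ be the last index at which it is alive after test (i). From then on only the $r_c\le2s_j$ beads in the windows can change $d_c$, so $|d_c^*|\le3s_j$. If $j=L$, this is at most $6$. If $j<L$, then one of the following holds.
\begin{itemize}
\item At the end of level $j$, the count $r_c$ lies outside $[s_{j+1}/2,2s_{j+1}]$. This includes every failure of test (ii) during the level, since $r_c$ never increases. By Chernoff's bound, it has probability at most $2\exp(-s_j/24)$.
\item We have $|M_c|>\eta s_j/3$. By \eqref{mgf}, applied with $\theta$ equal to $\pm\gamma/\sqrt{s_j}$ times the $c$-th basis vector, this has probability at most $2\exp(16\gamma^2-\gamma\eta\sqrt{s_j}/3)$.
\end{itemize}
Both probabilities are $O(s_j^{-2})$. So the expected cost of correcting color $c$ is at most
$$6+\sum_{j<L}3s_j\cdot O(s_j^{-2})=O(1).$$
Altogether, the expected number of cuts is at most
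$$2K+O(n)+4n^2e^{-n}=O(n+\log\log4m).$$

The algorithm makes $KL$ steps. Computing the positions and the probabilities with polynomially many bits changes the distribution of its output by at most $1/N$ in total variation, and so changes the expected number of cuts by at most $1$. The final correction makes the output fair in every case.
\end{proof}

\end{document}
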